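\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}_p}
\newcommand{\I}{\mathbb I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dt}{\mathrm{det}}
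\newcommand{\tp}{{}^t\!}

\title[$p$-adic families of Ikeda--Miyawaki liftings]{On $p$-adic families of Ikeda--Miyawaki liftings of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kawamura interpolated the Duke--Imamo\u{g}lu lifts of a Hida family, which have even genus, near a given point. We interpolate the Ikeda--Miyawaki lifts of arbitrary genus $2n+r$. Our families are global, have integral coefficients, and depend on up to $r+1$ weight variables. We compute the interpolation factor at $p$ exactly and show that it is a unit. Using Arthur's classification, we also construct families of lifts that are non-zero at every arithmetic point in the scalar-valued case, and at every very regular point in general.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $p\ge5$ be a prime. A lifting of modular forms is defined one weight at a time, and one would like to know that it sends $p$-adic families to $p$-adic families. We study this question for the following families and liftings.

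\begin{fact}[Hida \cite{Hid86}]
Fix a class of integers $k$ modulo $p-1$. Every $p$-ordinary normalized eigenform in $\mathscr S_{2k}(\SL_2(\Z))$ belongs to a \emph{Hida family} $\mathbf f=\sum\mathbf a_jq^j\in\I[[q]]$. Here $\I$ is a domain, finite over $\cO[[1+p\Z_p]]$. At each point $x$ of $\I$ above an integer $k\ge2$ of the class, $\mathbf f$ specializes to the ordinary $p$-stabilization of a normalized eigenform $f_x\in\mathscr S_{2k}(\SL_2(\Z))$.
\end{fact}

Fix $n\ge1$ and $r\ge0$, assume $k\equiv n+r\pmod2$, and put
\[
m=2n+r,\qquad N=m+r,\qquad \kappa=k+n+r.
\]

\begin{fact}[Ikeda \cite{Ike01,Ike06}]
An eigenform $f\in\mathscr S_{2k}(\SL_2(\Z))$ has a Duke--Imamo\u{g}lu lift $F$ of genus $N$ and weight $\kappa$. Write its restriction to $\mathfrak H_m\times\mathfrak H_r$ as $\sum_g\Lift(f,g)\otimes g$, where $g$ runs over an orthogonal eigenbasis of $\mathscr S_\kappa(\Sp_{2r}(\Z))$. If the \emph{Miyawaki lift} $\Lift(f,g)$ is not zero, its standard $L$-function is
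\begin{equation}\label{L}
L(s,g,\mathrm{st})\prod_{i=1}^{2n}L(s+k+n-i,f).
\end{equation}
\end{fact}

Kawamura \cite[Theorem 1.3]{Kaw10} treated the case $r=0$, extending work of Guerzhoy \cite{Gue00} in genus two. For a point with $k>n+1$, he interpolates the semi-ordinary stabilizations of the forms $F$ on a neighborhood of that point. His family has one variable and even genus, and its coefficients lie in a localization of $\I$.

Panchishkin conjectured a $p$-adic version of the Miyawaki lifting (see \cite[\S8]{Pan07}). A proof by pullback was announced in \cite[\S1]{Kaw10} and \cite[\S6]{Pan12}, but we know of no written account. The difficulty is that stabilization at $p$ does not commute with restriction. Casazza and de Vera-Piquero \cite{CV22} computed the discrepancy for the restriction of a Saito--Kurokawa lift to $\mathfrak H_1\times\mathfrak H_1$. We compute it for all $n$ and $r$, and we also let the weight of $g$ vary independently of that of $f$.

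To state the result, fix integers $0<s_1<\dots<s_d\le r$ with $d\ge0$. Put $s=s_d$, or $s=0$ if $d=0$. Cutting $\{1,\dots,m\}$ or $\{1,\dots,r\}$ after each $s_i$ divides it into \emph{blocks}. Let $\nu\in\Z^m$ be constant on blocks, strictly decreasing from block to block, and zero on the last block. Put
\[
\lambda=(\kappa+\nu_1,\dots,\kappa+\nu_m),\qquad
\lambda'=(\kappa+\nu_1,\dots,\kappa+\nu_r).
\]
With a differential operator in place of the restriction, one defines $\Lift(f,g)$ of weight $\lambda$ for $g$ of weight $\lambda'$ (\S2.2). The blocks also determine an ordinary projector $e$ (\S2.1). We write $G^*=eG$, and call an eigenform $G$ \emph{ordinary} if $G^*\ne0$. For $d=0$ the weights are scalar, and $G^*$ is the semi-ordinary stabilization on $\Gamma_0(p)$.

Fix the classes of the $\nu_i$ modulo $p-1$, and let $\cR$ be a domain that is a finite extension of $\I[[(1+p\Z_p)^d]]$. An \emph{arithmetic point} is an $\cO$-algebra homomorphism $x:\cR\to\Qb$ lying above some $(k,\nu)$ in the fixed classes with $k>n+r+1$. We call it \emph{controlled} if Hida's control theorem holds in the weights $\lambda$ and $\lambda'$ (\S3.2). All very regular points are controlled, and they are Zariski dense. \emph{If $d=0$, every arithmetic point is controlled} (Proposition \ref{control}).

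An \emph{ordinary family of genus $r$} is a formal Fourier expansion $\mathbf g$ over $\cR$ with the following properties. At each controlled $x$ we have $\mathbf g(x)=g_x^*\neq0$ for an eigenform $g_x$ of level one and weight $\lambda'$, and the eigenvalues of $g_x$ away from $p$ are interpolated by elements of $\cR$. For $r=1$ we take $\mathbf g$ to be a Hida family, and for $r=0$ we take $\mathbf g=1$.

Let $\alpha$ and $\beta$ be the unit and non-unit roots of $Y^2-a_p(f)Y+p^{2k-1}$. For ordinary $g$, let $\gamma_1^{\pm1},\dots,\gamma_r^{\pm1}$ be its Satake parameters at $p$, arranged as in Lemma \ref{stab}. Put
\begin{multline*}
E_p(f,g)=(1-\beta p^{n-k})\prod_{i=1}^n\Bigl(1-p^{2i-2}\frac\beta\alpha\Bigr)\\
\times\prod_{i=1}^r(1-\beta\gamma_ip^{n-k})\prod_{i=1}^s(1-\alpha\gamma_ip^{n-k})\prod_\mu\frac{1-\mu}{1-\mu/p},
\end{multline*}
where $\mu$ runs over
\begin{equation}\label{mu}
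\gamma_i,\qquad \gamma_i\gamma_j\ \ (i<j),\qquad \gamma_i/\gamma_j\ \ (i<j\text{ in different blocks}).
\end{equation}

\begin{thm}\label{main}
Let $\mathbf f$ be a Hida family and $\mathbf g$ an ordinary family of genus $r$.
\begin{enumerate}
\item[(i)] There are a formal Fourier expansion $\mathbf K$ of genus $(m,r)$ over $\I[[(1+p\Z_p)^d]]$ and periods $\Omega_x\in\Qb^\times$, depending only on $f_x$, such that at every arithmetic point
\[
\mathbf K(x)=\Omega_x\sum_gE_p(f_x,g)\,\Lift(f_x,g)^*\otimes g^*.
\]
The sum is over the ordinary members of an orthogonal eigenbasis of weight $\lambda'$. Each $E_p(f_x,g)$ is a $p$-adic unit.
\item[(ii)] There are a formal Fourier expansion $\mathbf F$ of genus $m$ over $\cR$ and an element $\eta\in\cR$ such that, at every controlled point, $\eta(x)\ne0$ and
\[
\mathbf F(x)=\Omega_x\,\eta(x)\,E_p(f_x,g_x)\,\Lift(f_x,g_x)^*.
\]
This form vanishes only if $\Lift(f_x,g_x)$ does. Its $U(p)$-eigenvalue is $\alpha^n$ times that of $g_x^*$. For $r\le1$ all this holds at every arithmetic point.
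\item[(iii)] There is a formal Fourier expansion $\mathbf G$ of genus $m$ over $\cR$ such that, at every controlled point,
\[
\mathbf G(x)=G_x^*\ne0,
\]
where $G_x\in\mathscr S_\lambda(\Sp_{2m}(\Z))$ is an eigenform whose standard $L$-function is \eqref{L} for $(f_x,g_x)$.
\end{enumerate}
\end{thm}

For $r=0$, part (i) is Kawamura's interpolation theorem with no localization and with all periods non-zero. For $r=1$ and $d=0$, part (ii) is the conjectured family of Miyawaki lifts of odd genus. For $r=d=1$ it gives a two-variable family attached to two independent Hida families. For $d=r$ there are $r+1$ variables, one for each weight parameter of the pair $(f,g)$.

The idea of restricting a family of Duke--Imamo\u{g}lu lifts is due to Kawamura and Panchishkin. The interpolation of differential operators by powers of minors comes from the doubling method, as in \cite{BS00,LR20}. The main new step is Theorem \ref{key}. We use the $p$-adic continuity of the Siegel series to reduce the comparison of the two stabilizations to an integral over $m\times r$ matrices, which we then evaluate. Putting $n=0$, $r=1$, $d=0$ in the resulting formula gives the factor found in \cite{CV22}.

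\begin{rem}
We do not prove Ikeda's conjecture that $\Lift(f,g)\ne0$. Part (iii) supplies a non-zero family independently of it. Part (iii), and part (ii) for $r\ge2$, use Arthur's classification through Theorem III. Part (i), and part (ii) for $r\le1$, use neither this nor Hida theory in higher genus.
\end{rem}

\begin{notation}
We fix an isomorphism $\mathbb C\simeq\Qb$, and $\cO$ is the ring of integers of a sufficiently large finite extension of $\Q_p$. We write $v_l$ for the $l$-adic valuation and $v=v_p$. Fourier expansions are indexed by positive definite half-integral matrices and carry the $p$-adic supremum norm. The upper left $j\times j$ minor of $R$ is $\dt_jR$, with $\dt_0R=1$. Forms of genus $0$ are constants.
\end{notation}

\section{Preliminaries}

\subsection{Ordinary stabilization}
Let $a\in\{m,r\}$. In this subsection $\lambda$ denotes the weight in genus $a$; note that $\lambda_a\ge a+2$. Let $Q\subset\GL_a$ be the group of block lower triangular matrices, $L$ its Levi subgroup, and $W_L$ the Weyl group of $L$. Let $\Delta\subset Q(\Z)$ consist of the elements whose diagonal blocks have determinant $1$.

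We realize the representation $V_\lambda$ by right translation on the regular functions $\phi$ on $\GL_a$ with $\phi(by)=\lambda(b)\phi(y)$ for $b\in Q$. For a $V_\lambda$-valued cusp form $G$, let $A_T(G)$ be the value at $y=1$ of its $T$-th Fourier coefficient. The series $\sum A_T(G)q^T$ is bounded. It determines $G$, because congruence subgroups of $\SL_a(\Z)$ are Zariski dense in $\SL_a$. We identify $G$ with this series.

Put $t_j=\diag(p1_j,1_{a-j})$. On series invariant under $T\mapsto uT\tp u$ for $u\in\Delta$, we have the usual commuting operators
\[
A_T(G|U_0)=A_{pT}(G),\qquad
A_T(G|U_j)=\sum_{\delta\in\Delta\backslash\Delta t_j\Delta}A_{\delta T\tp\delta}(G)\quad(1\le j\le a).
\]
They do not increase the norm, $U_0=U(p)$, and $U_a=U_0^2$.

For $c\ge1$, let $\Gamma_c\subset\Sp_{2a}(\Z)$ be generated by $\Gamma(p^c)$, the integral translations, and the matrices $\diag(\tp u^{-1},u)$ with $u\in\Delta$. The $U_j$ preserve $\mathscr S_\lambda(\Gamma_c)$. On this space, $U_j$ for $j\geq1$ is $\lambda(t_j)p^{-j(a+1)}$ times the double coset operator of $\diag(t_j^{-1},t_j)$. Let $U$ be the product of the $U_j$ over the last indices $j$ of the blocks, and put $e=\lim_iU^{i!}$.

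Let $\mathcal I_j$ be the $W_L$-orbit of the set $\{1,\dots,j\}$. For $\gamma\in(\Qb^\times)^a$ put
\[
u_j(\gamma)=p^{\sum_{i\le j}(\lambda_i-i)}\sum_{I\in\mathcal I_j}\prod_{i\in I}\gamma_i^{-1},\qquad
\varrho(t)=\frac{1-t/p}{1-t},\qquad
\Pi(\gamma)=\prod_\mu\varrho(\mu),
\]
with $\mu$ as in \eqref{mu}. We call $\gamma$ \emph{ordinary} if, for each block $[j,j']$,
\[
\lambda_{j'}-j'\le v(\gamma_i)\le\lambda_j-j\quad(j\le i\le j'),\qquad
\sum_{i=j}^{j'}v(\gamma_i)=\sum_{i=j}^{j'}(\lambda_i-i).
\]
Then $v(\mu)\ge2$ for every $\mu$ in \eqref{mu}. If $w$ lies in the Weyl group $W$ of $\Sp_{2a}$ and both $\gamma$ and $w\gamma$ are ordinary, then $w\in W_L$.

The next lemma is standard. We include it to fix the normalizations.

\begin{lem}\label{stab}
{\rm(i)} Every system of eigenvalues of $U_1,\dots,U_a$ on $e\mathscr S_\lambda(\Gamma_c)$ is $(u_j(\gamma))_j$ for an ordinary $\gamma$.

{\rm(ii)} An eigenform $G$ of level one is ordinary if and only if its Satake parameters at $p$ are $\gamma_1^{\pm1},\dots,\gamma_a^{\pm1}$ with $\gamma$ ordinary. In that case $G^*$ is an eigenvector of $U_0$, and $G^*|U_j=u_j(\gamma)G^*$ for $j\geq1$. The map $e$ is injective on the span of the ordinary eigenforms.
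\end{lem}

\begin{proof}
(i) The eigenvalues are integral, and they are units at the ends of the blocks. They determine the elementary symmetric functions of the $\gamma_i^{-1}$ in each block $[j,j']$, and the unit condition gives the required sum of valuations. By integrality, the $l$-th symmetric function of the $\gamma_i^{-1}$ has valuation at least $-l(\lambda_j-j)$, and that of the $\gamma_i$ at least $l(\lambda_{j'}-j')$. The two bounds follow.

(ii) We use the results of Casselman \cite{Cas80}. The projection to the Jacquet module is injective on the vectors of parahoric level on which $U$ is invertible. It carries the $U_j$ to generators of the spherical Hecke algebra of the Levi subgroup of $\mathrm{GSp}_{2a}$, and the Satake transform of $U_j$ is $u_j$ for $j\ge1$. It carries the Hecke operators of level one to the $W$-invariant subalgebra.

Hence the module generated by the image of $G$ is a quotient of the coordinate ring of the fibre, over the Satake class of $G$, of the map from the dual torus modulo $W_L$ to the dual torus modulo $W$. This fibre has at most one ordinary point. It is reduced there, since the stabilizer of such a point lies in $W_L$. Together with (i), this proves the ``only if'' part and the assertions on eigenvalues. The compatibility with the Hecke operators of level one also shows that the kernel of $e$ in level one is Hecke stable, which gives the last assertion.

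Conversely, let $\gamma$ be ordinary, and let $u$ be the Satake transform of $U$. By Macdonald's formula, $\langle G|U^i,G\rangle$ is a fixed non-zero multiple of
\[
\sum_{w\in W_L\backslash W}\Pi(w\gamma)\,u(w\gamma)^i,
\]
read by continuity when $\gamma$ is singular. The sum over $w\ne1$ satisfies a linear recurrence whose roots $u(w\gamma)$ have positive valuation, while $u(\gamma)$ is a unit. So $\langle eG,G\rangle$ is a non-zero multiple of $\Pi(\gamma)\ne0$.
\end{proof}

\subsection{Classical Duke--Imamo\u{g}lu and Miyawaki liftings}
For a half-integral matrix $\cT$ of size $N$ over $\Z_l$, possibly degenerate, the Siegel series is
\[
b_l(\cT;X)=\sum_{Y\in\mathrm{Sym}_N(\Q_l/\Z_l)}\psi_l(\mathrm{tr}\,\cT Y)\,X^{v_l([\Z_l^N+\Z_l^NY\,:\,\Z_l^N])},
\]
where $\psi_l$ is the standard additive character. The coefficient of $X^j$ is an integer depending only on $\cT$ modulo $l^j$.

For rational $\cT>0$, write $(-1)^{N/2}\det(2\cT)=\fd\ff^2$, where $\fd$ is a fundamental discriminant with character $\chi_\fd$. Then
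\[
b_l(\cT;X)=\frac{C_l(X)F_l(\cT;X)}{1-\chi_\fd(l)l^{N/2}X},\qquad
C_l(X)=(1-X)\prod_{i=1}^{N/2}(1-l^{2i}X^2),
\]
where $F_l\in\Z[X]$ has degree $2v_l(\ff)$ and satisfies
\begin{equation}\label{FE}
F_l(\cT;l^{-N-1}X^{-1})=(l^{N+1}X^2)^{-v_l(\ff)}F_l(\cT;X)
\end{equation}
by \cite{Kat99}. We drop the index $l$ from $b_l$ and $C_l$ when $l=p$.

Write $(T,R,S)$ for $\left(\begin{smallmatrix}T&R/2\\ \tp R/2&S\end{smallmatrix}\right)$, where $T$ and $S$ have sizes $m$ and $r$. If $R$ is integral and has rank $r$ modulo $p$, then
\begin{equation}\label{b0}
b((0,R,0);X)=\frac{C(X)}{(1-p^mX)\prod_{i=1}^n(1-p^{N+2i-1}X^2)}.
\end{equation}
For $r=0$ this is the classical formula for the zero matrix \cite[\S13]{Shi97}. The general case follows from the rule $b(H\perp\cT';X)=(1-X)(1+pX)\,b(\cT';pX)$ for a hyperbolic plane $H$.

\begin{thmI}[Ikeda \cite{Ike01}]
Let $h=\sum c_j(h)q^j\neq0$ be a form in Kohnen's plus space of weight $k+1/2$ corresponding to $f$. Let $\alpha_l,\beta_l$ be the roots of $Y^2-a_l(f)Y+l^{2k-1}$. Then the numbers
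\[
A_\cT(F)=c_{|\fd|}(h)\prod_l\alpha_l^{v_l(\ff)}F_l(\cT;\beta_ll^{-\kappa})
\]
are the Fourier coefficients of a form $F\in\mathscr S_\kappa(\Sp_{2N}(\Z))$.
\end{thmI}

Assume that $f$ is ordinary and $k>n+r+1$. Then $X_f=\beta p^{-\kappa}$ has positive valuation. Hence $b(\cT;X_f)$ converges and is $p$-adically continuous in $\cT$. For $\cT>0$ half-integral over $\Z[1/p]$, put
\begin{equation}\label{B}
B(\cT)=(1-\chi_\fd(p)\beta p^{-k})\,c_{|\fd|}(h)\,\alpha^{v(\ff)}\prod_{l\ne p}\alpha_l^{v_l(\ff)}F_l(\cT;\beta_ll^{-\kappa}).
\end{equation}
Put $B(\cT)=0$ if $\cT$ is not positive definite. The function $B$ is bounded, and
\begin{equation}\label{Binv}
B(\delta\cT\tp\delta)=\alpha^{v(\det\delta)}B(\cT)\quad(\delta\in\GL_N(\Z[1/p])),\qquad B(p\cT)=\alpha^{N/2}B(\cT).
\end{equation}
For $\cT$ half-integral over $\Z$, Theorem I reads
\begin{equation}\label{AB}
C(X_f)A_\cT(F)=B(\cT)\,b(\cT;X_f).
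\end{equation}
Consequently $C(X_f)\alpha^{-iN/2}F|U_0^i$ tends to $b(0;X_f)F^\flat$, where $F^\flat=\sum_\cT B(\cT)q^\cT$. Since $b(0;X_f)$ is a unit, $F^\flat$ is a cusp form of weight $\kappa$ on $\Gamma_0(p)$. Up to a power of $\alpha$, it is the stabilization in \cite[Theorem 4.1]{Kaw10}.

For an $m\times r$ matrix $R$, put
\[
P_\nu(R)=\prod_{i=1}^d(\dt_{s_i}R)^{\nu_{s_i}-\nu_{s_i+1}}.
\]
All the exponents are positive. Since $2\kappa\ge N$, Ibukiyama \cite{Ibu99} provides a non-zero $V_\lambda\otimes V_{\lambda'}$-valued polynomial $\widetilde P$ such that
\[
\mathbb D:\ q^{(T,R,S)}\longmapsto\widetilde P(T,R,S)\,q^T\otimes q^S
\]
intertwines the actions of $\Sp_{2m}(\mathbb R)\times\Sp_{2r}(\mathbb R)$ of weights $\kappa$ and $(\lambda,\lambda')$.

Regard $(T,R,S)$ as the Gram matrix of two groups of vectors in $\mathbb C^{2\kappa}$. Then $\widetilde P$ is pluriharmonic in each group, so it does not lie in the ideal generated by the entries of $T$ and $S$. By equivariance and Cauchy's formula, we may therefore normalize it so that the value of $\widetilde P(0,R,0)$ at $(1,1)\in\GL_m\times\GL_r$ is $P_\nu(R)$. We define the Miyawaki lifts by
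\[
\mathbb DF=\sum_g\Lift(f,g)\otimes g,
\]
where $g$ runs over an orthogonal eigenbasis of $\mathscr S_{\lambda'}(\Sp_{2r}(\Z))$. The proof of \eqref{L} in \cite{Ike06} is local at the finite primes, so it holds for every $\nu$.

\section{Cuspidal $\Lambda$-adic modular forms}

\subsection{Forms of half-integral weight}
We first show how to choose an eigenvector that vanishes at no arithmetic point.

\begin{lem}\label{eig}
Let $\Sigma$ be a countable Zariski dense set of $\Qb$-points of a noetherian domain $A\supset\Z_p$. Let $M$ be a finitely generated $A$-module that is free at each $x\in\Sigma$. Suppose that a set of endomorphisms of $M$ has a one-dimensional common kernel on $M\otimes_x\Qb$ for each $x\in\Sigma$. Then their common kernel on $M$ contains an element that is non-zero in all these fibres.
\end{lem}

\begin{proof}
Since $\mathrm{End}(M)$ is noetherian, we may replace the endomorphisms by a single map $\phi:M\to M^l$. Let $\rho$ be the rank of $M$. Near $x\in\Sigma$, the $\rho\times\rho$ minors of $\phi$ vanish by density, and some minor of size $\rho-1$ is a unit. Hence $\ker\phi$ has non-zero image in the fibre at $x$.

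Let $m_1,\dots,m_t$ generate $\ker\phi$. The $(c_i)\in\Z_p^t$ for which $\sum c_im_i$ vanishes at $x$ lie in a proper subspace of $\Q_p^t$. Countably many such subspaces cannot cover $\Z_p^t$.
\end{proof}

The following variant of Hida's theory in half-integral weight \cite{Hid95} replaces the $\Lambda$-adic Shintani lifting. Its proof uses multiplication by an Eisenstein family, as in \cite{Wil88}.

\begin{prop}\label{half}
For each point $x$ of $\I$ as in Fact 1.1, choose $h_x\ne0$ corresponding to $f_x$. There are $\mathbf c_j\in\I$ and $\Omega_x\in\Qb^\times$ such that
\[
\mathbf c_{|\fd|}(x)=\Omega_x\,(1-\chi_\fd(p)\beta p^{-k})\,c_{|\fd|}(h_x)
\]
for all $x$ and all fundamental discriminants $\fd$ with $(-1)^k\fd>0$.
\end{prop}

\begin{proof}
Let $S_k$ be the cuspidal plus space of weight $k+1/2$ and level $4p$, and let $e$ be the ordinary projector of $U(p^2)$. By Kohnen \cite{Koh82}, $S_k$ is spanned by newforms, on which $U(p^2)=\pm p^{k-1}$, and by the forms $h$ and $h|U(p^2)$ with $h$ an eigenform of level $4$.

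On such an $h$, the operator $U(p^2)$ satisfies the Hecke polynomial of the corresponding $f$. So $eh=0$ unless $f$ is ordinary, and then $eh=h|(U(p^2)-\beta)/(\alpha-\beta)$. This gives
\[
c_{|\fd|}(eh)=(1-\beta/\alpha)^{-1}(1-\chi_\fd(p)\beta p^{-k})\,c_{|\fd|}(h),
\]
and in particular $eh\ne0$. These forms are a basis of $eS_k$. By \cite{Hid86}, their number $\rho$ is the same for all $k\ge2$ in our class.

Let $k_0$ be the least such $k$, and choose a basis $h_1,\dots,h_\rho$ of $eS_{k_0}\cap\cO[[q]]$. Some $\rho\times\rho$ matrix of their Fourier coefficients is invertible over $\cO$. Let $\mathbf E$ be the Eisenstein family of weight $k-k_0$ and level $p$ with constant term $1$. It has coefficients in the Iwasawa algebra, and it equals $1$ at $k_0$. Put
\[
\mathbf h_i=\lim_j\,(h_i\mathbf E(4z))|U(p^2)^{j!}.
\]
The limit exists coefficientwise, because the Iwasawa algebra is compact and the limit exists at each $k$.

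The same matrix of coefficients is invertible for the $\mathbf h_i$, since it is so at $k_0$. Hence they specialize to a basis of $eS_k$ for every $k$. Solving for these $\rho$ coefficients shows that $M=\bigoplus\I\mathbf h_i$ is stable under the operators $T(l^2)$ with $l\nmid2p$. By strong multiplicity one, Lemma \ref{eig} applies to the operators $T(l^2)-\mathbf a_l$ on $M$. We take for the $\mathbf c_j$ the coefficients of the resulting eigenvector.
\end{proof}

\subsection{Forms of higher genus}
We quote two results for use in parts (ii) and (iii) of Theorem \ref{main}. Again $a\in\{m,r\}$, and $\lambda$ is the weight in genus $a$.

\begin{thmII}[Hida \cite{Hid02}, Pilloni \cite{Pil12}; see also \cite{LR20}]
There is a finitely generated $\cR$-module $\mathbb S_a$ of formal Fourier expansions of genus $a$, stable under the Hecke operators away from $p$, with the following properties. It is free at each arithmetic point $x$. Specialization embeds $\mathbb S_a\otimes_x\Qb$ in the space of Fourier expansions, and the image contains $e\mathscr S_\lambda(\Sp_{2a}(\Z))$. The image equals this space if $a\le1$, or if $\lambda$ is very regular. The latter holds when the gaps of $\lambda$ between blocks are large enough and $\lambda_a$ is large enough in terms of them.
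\end{thmII}

The references work with an auxiliary principal level prime to $p$. The statement above follows by taking invariants under a finite group, which is exact after inverting $p$.

We call $x$ \emph{controlled} if equality holds for both $a=m$ and $a=r$. Very regular weights are Zariski dense in the weight space. Since $\cR$ is a domain finite over the weight algebra, the controlled points are Zariski dense in $\mathrm{Spec}\,\cR$.

\begin{thmIII}[Arthur \cite{Art13}, Chenevier--Lannes, Atobe]
{\rm(a)} Two cuspidal eigenforms of level one, genus $a$ and weight $\lambda$, with $\lambda_a>a$, are proportional if their standard $L$-functions agree away from $p$.

{\rm(b)} For $k,\lambda,\lambda'$ as in \S1, and eigenforms $f$ and $g$ of level one and weights $2k$ and $\lambda'$, there is an eigenform in $\mathscr S_\lambda(\Sp_{2m}(\Z))$ with standard $L$-function \eqref{L}.
\end{thmIII}

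Part (a) is \cite[Corollary 8.5.4]{CL19}, together with the fact that an Arthur parameter is determined by almost all Satake parameters. Part (b) is the first case of \cite[Theorem 1.1(A)]{Ato18}. Its hypotheses read $k>n$, $k\equiv n+r\pmod2$ and $k+n-1<\lambda'_r-r$, and they hold here.

\section{Main results}

\subsection{Stabilization of the pullback}
Fix an ordinary $f$ with $k>n+r+1$, and fix $\nu$. Primes mark the objects of \S2.1 in genus $r$. For a bounded compactly supported function $\varphi$ on $\Mat_{m\times r}(\Q_p)$, put
\[
K[\varphi]=\sum_{T,S}\ \sum_{R\in\Mat_{m\times r}(\Z[1/p])}B(T,R,S)P_\nu(R)\varphi(R)\,q^T\otimes q^S.
\]
The inner sums are finite. Whenever $\varphi$ is $\Delta\times\Delta'$-invariant and the limit exists, put
\[
\Theta(\varphi)=\lim_iK[\varphi]|(U\otimes U')^{i!}.
\]
Clearly
\begin{equation}\label{norm}
\|\Theta(\varphi)\|\le\sup|B|_p\cdot\sup|P_\nu\varphi|_p.
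\end{equation}
Let $\varphi_1$ be the characteristic function of the integral $R$ for which all the $\dt_{s_i}R$ are units. The series $K[\varphi_1]$ is the one that can be interpolated.

\begin{thm}\label{key}
The limit $\Theta(\varphi_1)$ exists, and
\[
\Theta(\varphi_1)=\sum_{g\ \mathrm{ordinary}}E_p(f,g)\,\Lift(f,g)^*\otimes g^*.
\]
Each $E_p(f,g)$ is a $p$-adic unit.
\end{thm}

The proof needs two lemmas. Let $\mathcal Y\subset\Mat_{m\times r}(\Q_p)$ be the open set where $P_\nu\ne0$. Let $\mathcal S$ be the space of locally constant, compactly supported functions on $\mathcal Y$ that are invariant under $R\mapsto uR\tp u'$ for $u\in Q(\Z_p)$ and $u'\in Q'(\Z_p)$. For $1\le j\le r$ put
\[
V_j\varphi(R)=\sum_{\delta\in\Delta'\backslash\Delta't_j'\Delta'}\varphi(R\tp\delta).
\]
Substituting $R\tp\delta$ for $R$ and using \eqref{Binv}, we find
\begin{equation}\label{UV}
K[\varphi]|(1\otimes U_j')=\alpha^jp^{\nu_1+\dots+\nu_j}K[V_j\varphi].
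\end{equation}
The same formula holds in the first variable, with $\varphi(\delta R)$ in place of $\varphi(R\tp\delta)$.

\emph{For $\varphi\in\mathcal S$, the limit $\Theta(\varphi)$ exists and lies in $e\mathscr S_\lambda(\Gamma_c)\otimes e\mathscr S_{\lambda'}(\Gamma_c')$ for some $c$.} Indeed, by \eqref{UV} with $j=r$, we may assume that $\varphi$ is supported on integral matrices. Then $F^\flat_\varphi=\sum B(T,R,S)\varphi(R)q^{(T,R,S)}$ is a linear combination of translates of $F^\flat$ by matrices over $\Z[1/p]$. So it is a cusp form on some $\Gamma(p^c)$. It is also invariant under integral translations and under $\Delta\times\Delta'$. Hence $\mathbb DF^\flat_\varphi$ has level $\Gamma_c\times\Gamma_c'$.

By the normalization of $\widetilde P$, the series $(\mathbb DF^\flat_\varphi-K[\varphi])|(U_0\otimes U_0')^i$ tends to $0$ in norm. Since $U_0\otimes U_0'$ divides $U\otimes U'$, we obtain $\Theta(\varphi)=(e\otimes e)\mathbb DF^\flat_\varphi$.

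Now put $\varphi_X(R)=b((0,R,0);X)$ for integral $R$, and $\varphi_X(R)=0$ otherwise. The same estimate, combined with \eqref{AB} and the continuity of $b(\,\cdot\,;X_f)$, gives
\begin{equation}\label{sph}
\Theta(\varphi_{X_f})=C(X_f)(e\otimes e)\mathbb DF=C(X_f)\sum_g\Lift(f,g)^*\otimes g^*.
\end{equation}

We compare $\Theta(\varphi_{X_f})$ with $\Theta(\varphi_1)$ by means of a complex-valued integral. For real numbers $0<z_1<\dots<z_r<1$, put $y_i=p^iz_i$ and
\[
\xi(R)=\prod_{i=1}^rz_i^{v(\dt_iR)-v(\dt_{i-1}R)},\qquad
Z(\varphi)=\int_{\Mat_{m\times r}(\Q_p)}\varphi(R)\xi(R)\,dR.
\]
Extended by zero where a minor vanishes, $\xi$ is continuous.

The cosets in $V_j$ have lower triangular representatives, with diagonal entry $p$ at the places of some $I\in\mathcal I_j'$ and $1$ elsewhere. For a given $I$ there are $p^{\sum_{i\in I}(r-i)-j(j-1)/2}$ of them. Each multiplies $\xi$ by $\prod_{i\in I}z_i$ and the measure by $p^{-jm}$. Therefore
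\begin{equation}\label{ZV}
Z(V_j\varphi)=\sigma_j(y)Z(\varphi),\qquad
\sigma_j(y)=p^{jN-j(j-1)/2}\sum_{I\in\mathcal I'_j}\prod_{i\in I}y_i^{-1}.
\end{equation}
Since $\alpha X_fp^N=p^{\kappa-1}$, we have $\alpha^jp^{\nu_1+\dots+\nu_j}\sigma_j(\gamma/X_f)=u'_j(\gamma)$.

Let $\mathcal H=\mathbb C[y_1^{\pm1},\dots,y_r^{\pm1}]^{W_{L'}}$ act on ordinary forms in the second variable, with $\sigma_j$ acting as $\alpha^{-j}p^{-\nu_1-\dots-\nu_j}U_j'$. By Lemma \ref{stab}, the characters of $\mathcal H$ that occur are the evaluations at $y=\gamma/X_f$ with $\gamma$ ordinary.

\begin{lem}\label{cyc}
For $\varphi\in\mathcal S$, the quotient $\tau_\varphi=Z(\varphi)/Z(\varphi_1)$ belongs to $\mathcal H$, and $\Theta(\varphi)=\Theta(\varphi_1)|\tau_\varphi$.
\end{lem}

\begin{proof}
Let $\mathcal N$ and $\mathcal N'$ be the unipotent radicals of $Q$ and $Q'$. By block Gaussian elimination, each $R\in\mathcal Y$ is uniquely of the form $uD\tp u'$, with $u\in\mathcal N(\Q_p)$, $u'\in\mathcal N'(\Q_p)$ and $D$ block diagonal in
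\[
\overline{\mathcal Y}=\prod_{i=1}^d\GL_{s_i-s_{i-1}}(\Q_p)\times\Mat_{(m-s)\times(r-s)}(\Q_p)\qquad(s_0=0).
\]
Put $\bar\varphi(D)=\iint\varphi(uD\tp u')\,du\,du'$.

Suppose that $\bar\varphi=0$. Then $Z(\varphi)=0$, since $\xi(R)\,dR$ is invariant under $\mathcal N\times\mathcal N'$. Also, the average of $\varphi$ over any sufficiently large compact open subgroup of $\mathcal N(\Q_p)\times\mathcal N'(\Q_p)$ vanishes. By \eqref{UV} in both variables, $(U\otimes U')^i$ acts on $\varphi$, up to a scalar, as such an average followed by a dilation, and the subgroups involved exhaust the group as $i$ grows. Hence $\Theta(\varphi)=0$. Thus both $Z$ and $\Theta$ depend only on $\bar\varphi$.

The map $\varphi\mapsto\bar\varphi$ carries $V_j$ to a non-zero multiple of the Hecke operator $L'(\Z_p)t_j'L'(\Z_p)$. After inverting those at the ends of the blocks, these operators generate the spherical Hecke algebra of $L'$. The function $\bar\varphi_1$ is the characteristic function of $\prod_i\GL_{s_i-s_{i-1}}(\Z_p)\times\Mat_{(m-s)\times(r-s)}(\Z_p)$. We claim that every $\bar\varphi$ is obtained from $\bar\varphi_1$ by an element of this Hecke algebra.

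For the general linear factors this is clear. Consider a bi-invariant function on the last factor, supported on matrices with entries in $p^{-c}\Z_p$ and constant modulo $p^c$. Its value depends only on the lattice spanned by the rows and by $p^c\Z_p^{r-s}$. Apply M\"obius inversion on the finite set of lattices between $p^c\Z_p^{r-s}$ and $p^{-c}\Z_p^{r-s}$. This writes the function as a $\GL_{r-s}(\Z_p)$-invariant combination of the characteristic functions of the sets $\{\text{all rows lie in }\mathfrak L\}$, for lattices $\mathfrak L$. The claim follows.

So there are a monomial $V$ in the $V_j$ at the ends of the blocks, and a polynomial $\Phi$, such that $V\varphi$ and $\Phi(V_1,\dots,V_r)\varphi_1$ have the same image on $\overline{\mathcal Y}$. Apply $Z$ and $\Theta$, and use \eqref{UV} and \eqref{ZV}.
\end{proof}

\begin{lem}\label{int}
For small complex $X$ we have $Z(\varphi_X)/Z(\varphi_1)=C(X)/\mathcal E(X,y)$, where
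\begin{multline*}
\mathcal E(X,y)=(1-p^mX)\prod_{i=1}^n(1-p^{N+2i-1}X^2)\\
\times\prod_{i=1}^r(1-p^mX^2y_i)\prod_{i=1}^s(1-p^{-r-1}y_i)\cdot\Pi'(Xy)^{-1}.
\end{multline*}
\end{lem}

\begin{proof}
Both sides are analytic in $X$, so we may take $X=p^{-w}$ with $w$ a large integer. In this proof $\gamma_i=Xy_i$, and $\doteq$ denotes equality up to a factor independent of $z$. We use two standard facts.

First, the classes of non-singular $D\in\Mat_a(\Z_p)$ modulo $\GL_a(\Z_p)$ on the right have lower triangular representatives. There are $\prod p^{(i-1)l_i}$ classes with diagonal $(p^{l_i})$.

Second, let $G$ be $\GL_a$ or the split group $\mathrm{SO}_{2w}$, and form $\xi$ from the principal minors. The Gindikin--Karpelevich formula \cite[Theorem 3.1]{Cas80}, applied on the big cell, gives
\begin{equation}\label{GK}
\int_{G(\Z_p)}\xi\ \doteq\ \prod_{\theta}\varrho\bigl((z_ip^{-\rho_i})_i^{\,\theta}\bigr).
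\end{equation}
Here $\theta$ runs over the positive coroots, $(\rho_i)$ is half the sum of the positive roots, and $z_i=1$ for $i>r$.

For $\varphi_1$, the integral splits over the blocks of $\overline{\mathcal Y}$. The two facts give
\begin{equation}\label{Z1}
Z(\varphi_1)\doteq\prod_{\substack{i<j\le r\\ \text{in the same block}}}\varrho(\gamma_i/\gamma_j)\prod_{i=s+1}^r(1-p^{-r-1}y_i)^{-1}.
\end{equation}

For $\varphi_X$, let $\mathfrak M$ be the sum of $w$ hyperbolic planes over $\Z_p$. By Fourier inversion, $b(\,\cdot\,;p^{-w})$ is the continuous density of the image of Haar measure on $\mathfrak M^N$ under the Gram map. Hence
\[
Z(\varphi_X)=\iint\xi\bigl((\mathbf u_i,\mathbf u'_j)_{i,j}\bigr)\,d\mu_m(\mathbf u)\,d\mu_r(\mathbf u').
\]
Here $\mu_a$ is a measure on the totally isotropic $a$-tuples in $\mathfrak M$. It is the limit, as $c\to\infty$, of $p^{ca(a+1)/2}$ times Haar measure on the tuples whose Gram matrix vanishes modulo $p^c$.

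Write a linearly independent tuple as $D\mathbf u^0$, with $D$ as in the first fact and $\mathbf u^0$ primitive. This substitution multiplies Haar measure by $|\det D|^{2w}$, and the measure on Gram matrices by $|\det D|^{a+1}$. So
\[
\mu_a=\sum_D|\det D|^{2w-a-1}D_*\mu_a^0,
\]
where $\mu_a^0$ is the restriction of $\mu_a$ to primitive tuples. The limit commutes with the sum because the Gram map has bounded density on primitive tuples. By Witt's theorem, $\mu_a^0$ is an invariant measure on a single orbit of $\mathrm{SO}(\mathfrak M)$. Summing over $D$ for $a=m$ and $a=r$, we get
\[
Z(\varphi_X)\doteq\prod_{i=1}^r\frac1{(1-p^mX^2y_i)(1-p^rX^2y_i)}\int_{\mathrm{SO}_{2w}(\Z_p)}\xi.
\]

In \eqref{GK} we now have $\rho_i=w-i$, so $z_ip^{-\rho_i}=\gamma_i$ for $i\le r$. The last integral is therefore
\[
\doteq\prod_{i<j\le r}\varrho(\gamma_i/\gamma_j)\varrho(\gamma_i\gamma_j)\prod_{i=1}^r\ \prod_{l=0}^{w-r-1}\varrho(p^l\gamma_i)\varrho(p^{-l}\gamma_i).
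\]
The product over $l$ telescopes to $\varrho(\gamma_i)(1-p^rX^2y_i)/(1-p^{-r-1}y_i)$. Dividing by \eqref{Z1}, we obtain $Z(\varphi_X)/Z(\varphi_1)\doteq\mathcal E(X,y)^{-1}$.

To find the constant, let $z_r$ and all the $z_i/z_{i+1}$ tend to $0$. On integral matrices, $\xi$ tends to the characteristic function of the set where $\dt_1R,\dots,\dt_rR$ are units. So the quotient tends to the value \eqref{b0}. This is also the limit of $C(X)/\mathcal E(X,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
For $j\ge0$ and $\epsilon\in\Z_{\ge0}^d$, let $\varphi_{j,\epsilon}\in\mathcal S$ be the coefficient of $X^j$ in $\varphi_X$, restricted to the set where $v(\dt_{s_i}R)=\epsilon_i$ for all $i$. Let $\tau_{j,\epsilon}\in\mathcal H$ be the element attached to it by Lemma \ref{cyc}. It is homogeneous of degree $\epsilon_i$ in $y_1,\dots,y_{s_i}$. By Lemma \ref{int},
\begin{equation}\label{series}
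\sum_{j,\epsilon}X^j\tau_{j,\epsilon}(y)=C(X)/\mathcal E(X,y).
\end{equation}

The right side is a finite product of factors $(1-M)^{\pm1}$. Each $M$ is a constant times a monomial whose multidegree $(j,\epsilon)$ is non-negative and non-zero. So $X^j\tau_{j,\epsilon}$ is the part of multidegree $(j,\epsilon)$ in the product of the corresponding geometric series.

Now substitute $X=X_f$ and $y=\gamma/X_f$, with $\gamma$ ordinary. The terms $M$ occurring in $\mathcal E$ become
\[
\beta p^{n-k},\quad p^{2i-2}\beta/\alpha,\quad\beta\gamma_ip^{n-k},\quad\alpha\gamma_ip^{n-k},\quad\mu,\quad\mu/p.
\]
All have positive valuation, because $v(\beta)=2k-1$, $v(\gamma_i)\ge k+n$ and $v(\mu)\ge2$. The same is true of the terms occurring in $C(X_f)$. Hence \eqref{series} holds $p$-adically at this point, and $\mathcal E(X_f,\gamma/X_f)$ is a unit. When $\gamma$ belongs to $g$, this unit is $E_p(f,g)$.

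The functions $\varphi_{j,\epsilon}$ take integer values, and $|P_\nu|_p\le p^{-\sum\epsilon_i}$ on their supports. Moreover $P_\nu$ vanishes outside $\mathcal Y$. So \eqref{norm} and Lemma \ref{cyc} give
\[
\Theta(\varphi_{X_f})=\sum_{j,\epsilon}X_f^j\,\Theta(\varphi_{j,\epsilon})=\sum_{j,\epsilon}\Theta(\varphi_1)|X_f^j\tau_{j,\epsilon}.
\]

Let $\mathcal A$ be the quotient of $\mathcal H$ by the annihilator of $\Theta(\varphi_1)$. It is finite-dimensional, and isomorphic to the module generated by $\Theta(\varphi_1)$. Therefore $\sum X_f^j\tau_{j,\epsilon}$ converges in $\mathcal A$ to an element $\tau$.

Every character of $\mathcal A$ comes from an ordinary $\gamma$, and takes the non-zero value $C(X_f)/\mathcal E(X_f,\gamma/X_f)$ on $\tau$. Thus $\tau$ is invertible, and $\Theta(\varphi_1)=\Theta(\varphi_{X_f})|\tau^{-1}$. Each $g^*$ is an eigenvector of $\mathcal H$ by Lemma \ref{stab}, so the theorem follows from \eqref{sph}.
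\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By \eqref{FE}, the factor at $l\ne p$ in \eqref{B} is symmetric in $\alpha_l$ and $\beta_l$. More precisely, if $F_l(\cT;X)=\sum\phi_iX^i$ and $t=v_l(\ff)$, this factor is
\[
\phi_tl^{t(\kappa-N-1)}+\sum_{i<t}\phi_il^{i(\kappa-N-1)}(\alpha_l^{t-i}+\beta_l^{t-i}).
\]
It is therefore interpolated by an element of $\I$. The root $\alpha$ is interpolated by $\mathbf a_p$. With Proposition \ref{half}, we obtain $\mathbf B(\cT)\in\I$ specializing to $\Omega_xB(\cT)$.

On the support of $\varphi_1$ the minors in $P_\nu(R)$ are units. So $P_\nu(R)$ is interpolated there by an element $\mathbf P(R)\in\cO[[(1+p\Z_p)^d]]$. Put
\[
\mathbf K^0=\sum_{T,S}\sum_R\varphi_1(R)\mathbf P(R)\mathbf B(T,R,S)\,q^T\otimes q^S.
\]
At each arithmetic point $x$, the sequence $\mathbf K^0|(U\otimes U')^{i!}$ tends to $\Omega_x\Theta(\varphi_1)$. The coefficient ring is compact, and the arithmetic points separate its elements. Hence the sequence converges coefficientwise to some $\mathbf K$, and Theorem \ref{key} gives (i).

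(ii) Let $\mathbb S'\subset\mathrm{Hom}_\cR(\mathbb S_r,\cR)$ be generated by the coefficient functionals $A_S$. This module is Hecke stable, since a Hecke operator away from $p$ expresses each coefficient as a finite $\cR$-linear combination of coefficients. By Theorem II and Nakayama's lemma, $\mathbb S'$ is free at each controlled point, with fibre dual to $e\mathscr S_{\lambda'}(\Sp_{2r}(\Z))$. By Lemma \ref{stab} and Theorem III(a), the eigenvalues of $g_x$ occur exactly once in this fibre.

Lemma \ref{eig} now gives a finite sum $\ell=\sum c_jA_{S_j}$, with $c_j\in\cR$, whose specialization at each controlled $x$ is non-zero on $g_x^*$ and kills the other $g^*$. Put $\eta=\ell(\mathbf g)$ and $\mathbf F=(1\otimes\ell)\mathbf K$. The interpolation formula follows from (i).

By \eqref{Binv} we have $B(pT,R,S)=\alpha^nB(T,R,pS)$. So for $r\ge1$,
\[
\mathbf K(x)|(U_0\otimes1)=\alpha^n\,\mathbf K(x)|(1\otimes U_0'),
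\]
which gives the $U(p)$-eigenvalue. For $r=0$ it follows directly from \eqref{Binv}.

A form with standard $L$-function \eqref{L} has Satake parameters
\[
\gamma_1,\dots,\gamma_r,\qquad\beta p^{n+1-k-i}\quad(1\le i\le2n)
\]
at $p$. The last $2n$ of them have valuations $\kappa-(r+i)$, so this $m$-tuple is ordinary. By Lemma \ref{stab}, such a form has non-zero stabilization. This proves the assertion on vanishing.

We have used control and multiplicity one only in genus $r$. For $r\le1$ both are classical and hold at every arithmetic point.

(iii) The coefficients of the Euler factors of \eqref{L} at $l\ne p$ are interpolated by elements of $\cR$. By the Satake isomorphism, they define a homomorphism $\vartheta$ to $\cR$ from the Hecke algebra of $\Sp_{2m}$ away from $p$.

At a controlled point $x$, Theorem III provides an eigenform $G_x$ of weight $\lambda$ with eigenvalues $x\circ\vartheta$, unique up to a scalar. We have just seen that $G_x^*\ne0$. So $G_x^*$ spans the corresponding eigenspace of the fibre of $\mathbb S_m$ at $x$. Apply Lemma \ref{eig} to the operators $t-\vartheta(t)$ on $\mathbb S_m$ to obtain $\mathbf G$, and scale each $G_x$ accordingly.
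\end{proof}

\section{Appendix}

\subsection{Control in scalar weight}
The following argument adapts the one given by Boxer and Pilloni \cite{BP22} for modular curves.

\begin{prop}\label{control}
If $d=0$, every arithmetic point is controlled.
\end{prop}

\begin{proof}
Let $a\in\{m,r\}$. We may assume $a\ge2$, and we have $\kappa\ge a+2$. Let $\mathcal X$ be the Siegel moduli scheme of genus $a$ and level $4$ over $\Z_p$. Let $\omega$ be its Hodge line bundle and $\mathrm{Ha}$ the Hasse invariant. We first show that, for every section $H$ of $\omega^\kappa$ on the formal ordinary locus, $\lim_iH|T(p)^{i!}$ exists and is a classical form.

Let $\mathcal X'$ be the complement in $\mathcal X$ of the locus of $p$-rank at most $a-2$. It contains the generic points of the divisor of $\mathrm{Ha}$. The correspondence defining $T(p)$ preserves the $p$-rank, and its projections are finite over $\mathcal X'$.

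Over the ordinary locus, consider the isogenies whose kernel has multiplicative rank $i$. Pullback on $\omega^\kappa$ is divisible by $p^{i\kappa}$. In Serre--Tate coordinates, the trace is divisible by $p^{(a-i)(a-i+1)/2}$. With the normalizing factor $p^{-a(a+1)/2}$, these isogenies contribute to $T(p)$ a term divisible by $p^{i(\kappa-a)+i(i-1)/2}$. By normality, $T(p)$ is integral on $\mathcal X'$. It therefore acts on the module $\mathcal P_c$ of polar parts of $\omega^\kappa/p^c$ at the generic points of the divisor of $\mathrm{Ha}$.

Modulo $p$ only the term $i=0$ remains. Up to an automorphism of the level structure, it is
\[
H\longmapsto\mathcal C(\mathrm{Ha}^{\kappa-a-1}H),
\]
where $\mathcal C$ is the Cartier operator on $\Omega^{\mathrm{top}}\simeq\omega^{a+1}$, twisted by $\omega^{\kappa-a-1}$. Indeed, in Serre--Tate coordinates both operators are the normalized trace of Frobenius. Since $\kappa-a-1\ge1$, this operator strictly lowers every positive order of pole. So $T(p)$ is locally nilpotent on $\mathcal P_1$. By the exact sequences $0\to\mathcal P_1\to\mathcal P_c\to\mathcal P_{c-1}\to0$, it is locally nilpotent on every $\mathcal P_c$.

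Thus, for large $i$, the reduction of $H|T(p)^i$ modulo $p^c$ is regular in codimension one. It is then regular on the whole Cohen--Macaulay scheme $\mathcal X_{\Z/p^c}$. By Koecher's principle \cite[Chapter V]{FC90} and the theorem on formal functions, the groups $H^0(\mathcal X_{\Z/p^c},\omega^\kappa)$ are finite and have inverse limit $H^0(\mathcal X,\omega^\kappa)$. This proves our assertion.

Let $A\equiv1\pmod p$ be a form of level one and weight $w$ lifting a power of $\mathrm{Ha}$. Choose $j$ so that $\kappa+jw$ is very regular. An ordinary eigenform with $U_0$-eigenvalue $u_0$ has $T(p)$-eigenvalue $u_0\prod(1+\gamma_i)$, which is a unit. So the part of $\mathscr S_{\kappa+jw}(\Sp_{2a}(\Z))$ on which $T(p)$ has unit eigenvalues has dimension $\rho\ge\mathrm{rank}\,\mathbb S_a$. Choose a basis $G_1,\dots,G_\rho$ of it that is integral and linearly independent modulo $p$.

The forms $H_l=\lim_i(G_lA^{-j})|T(p)^{i!}$ are classical cusp forms of level one and weight $\kappa$. Since $T(p)\equiv U_0\pmod p$ on Fourier expansions, we have $eH_l\equiv H_l\equiv G_l\pmod p$. Hence $\dim e\mathscr S_\kappa(\Sp_{2a}(\Z))\ge\mathrm{rank}\,\mathbb S_a$, and the inclusion in Theorem II is an equality.
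\end{proof}

\subsection{An example in genus three}
Take $n=r=1$ and $d=0$. Let $f$ and $g$ be the normalized cusp forms of level one and weights $20$ and $12$. Ikeda \cite{Ike06} showed that $\Lift(f,g)$ is a non-zero multiple of Miyawaki's cusp form of weight $12$ and genus $3$. Let $p$ be a prime at which $f$ and $g$ are ordinary, for instance $p=23$. Theorem \ref{main}(ii) gives a non-zero family $\mathbf F$ through the stabilization of Miyawaki's form. A non-zero element of $\cR$ vanishes at only finitely many arithmetic points, so all but finitely many Miyawaki lifts in this family are non-zero.

\end{document}
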